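# List linear arboricity by contraction: a short proof of the Lang–Postle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang and Postle proved that, for large Δ, the edges of a graph of maximum degree Δ can be coloured from any lists of size Δ/2 + 3√Δ log⁴Δ so that every colour class is a linear forest. We give a short proof, with the smaller error term O(√Δ log^{3/2}Δ). It is an induction on the list size in which each step contracts a random matching. The only result we quote is the Lovász Local Lemma. For equal lists, a separate short argument gives the error term O(√Δ).

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. A *linear forest* is a vertex-disjoint union of paths. Akiyama, Exoo and Harary [1] conjectured that every graph of maximum degree Δ decomposes into ⌈(Δ+1)/2⌉ linear forests.

**Previous results.** Alon [2] proved that Δ/2 + o(Δ) linear forests suffice. The error term was reduced to O(Δ^{2/3} log^{1/3}Δ) by Alon and Spencer [4], and to O(Δ^{2/3−α}) for some α > 0 by Ferber, Fox and Jain [6]. In the list version, each edge must take its colour from its own list. Kim and Postle [7] proved that lists of size Δ/2 + o(Δ) suffice.

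For both problems, the best previous bound in terms of Δ is that of Lang and Postle [8]: lists of size Δ/2 + 3√Δ log⁴Δ suffice for large Δ. Shi and Hu [11] extended their proof to digraphs. For n-vertex graphs without lists, Christoph, Draganić, Girão, Hurley, Michel and Müyesser [5] proved the incomparable bound Δ/2 + O(log n).

We prove the following.

**Theorem 1.** *There is a constant C₀ such that the following holds for all sufficiently large Δ. Let each edge e of a graph G have a list L(e) with*

$$|L(e)|\ \ge\ \Delta/2+C_0\sqrt{\Delta}\,\log^{3/2}\Delta .$$

*Suppose that, at each vertex, each colour appears in the lists of at most Δ edges. Then the edges can be coloured from their lists so that every colour class is a linear forest.*

The condition on colours holds whenever G has maximum degree at most Δ. So Theorem 1 contains the Lang–Postle theorem.

**What is new.** The proof in [8] modifies the list edge-colouring procedure of Molloy and Reed [9]. Our proof is also semi-random, but three changes remove most of the work.

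1. *Cycles are handled by contraction.* In [8] one counts all paths that might become part of a monochromatic cycle, truncates them at logarithmic length, and controls the resulting long-range dependencies. We prove a statement whose setting is preserved when a matching is contracted. Avoiding cycles then costs at most one deleted arc per contracted arc, namely its reverse.
2. *There are no reserved colours and no recursion to solve.* Write ℓ for the list size and d for the degree. Up to a small error, a step multiplies ℓ by some θ² < 1 and multiplies ℓ − d by θ. A single inequality therefore serves as the induction hypothesis.
3. *There is one kind of random variable.* One computation replaces the analysis of six kinds of variables in [8]. We need neither equalising coin flips nor Talagrand's inequality.

Section 6, which is not needed for Theorem 1, removes the logarithm when all lists are equal.

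**Borrowed ideas.** Passing to digraphs and Lemma 5 go back to Alon [2]. The random step is a Rödl nibble in the style of Alon, Kim and Spencer [3], and Lemma 6 is a version of their martingale inequality. Letting the ratio ℓ/d grow until the Local Lemma finishes the job is the strategy of Reed and Sudakov [10]. All these ingredients are proved below.

## 2. A statement suited to contraction

Digraphs are finite and have no loops or parallel arcs. They may contain both an arc uv and its *reverse* vu. Components are those of the underlying graph. A *path forest* is a vertex-disjoint union of directed paths, and a *matching* is a set of vertex-disjoint arcs.

A *system* is a digraph whose arcs are partitioned into *classes*, so that no two arcs of a class lie in the same component. A *solution* is a path forest containing exactly one arc from each class.

An *(ℓ,d)-system* is a system in which every class has at least ℓ arcs and every in-degree and out-degree is at most d. It is *regular* if all these bounds hold with equality.

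Put g(x) = √x log^{3/2}x.

**Theorem 2.** *There is a constant C such that, for all integers ℓ ≥ 2 and d ≥ 1 with ℓ − d ≥ C g(ℓ), every (ℓ,d)-system has a solution.*

**Proof of Theorem 1 from Theorem 2.** Let d = ⌈Δ/2⌉ and ℓ = d + ⌈C g(Δ)⌉, and take C₀ = C + 1. For large Δ, every list has at least ℓ colours. Also ℓ ≤ Δ, so ℓ − d ≥ C g(ℓ).

For each colour c, let G_c be the graph of edges whose lists contain c. Orient G_c with all in- and out-degrees at most d. (Join a new vertex to all vertices of odd degree and follow Euler tours.) Take the disjoint union of these digraphs, and let the copies of each edge of G form a class.

This is an (ℓ,d)-system, so it has a solution. Give an edge the colour c if the solution uses its copy in G_c. Every colour class is then a linear forest. ∎

We now define contraction. A *star* of a system is a class, the set of arcs leaving a vertex (an *out-star*), or the set of arcs entering a vertex (an *in-star*). Each arc lies in three stars, and two different stars share at most one arc.

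A matching M in a system H is *rainbow* if it has at most one arc from each class. For such M, form H/M as follows:

- delete all arcs of every star that meets M;
- delete the reverse of each arc of M, if present;
- for each uv ∈ M, identify u and v.

The classes of H/M are what remains of the classes that M misses.

**Lemma 3.** *H/M is a system, and each of its in-stars and out-stars is contained in one of H. If H/M has a solution, then so does H.*

*Proof.* Let uv ∈ M. No remaining arc leaves u or enters v. So the merged vertex inherits its in-arcs only from u and its out-arcs only from v. This proves the claim about stars and shows that no parallel arcs arise. No loops arise, because uv and vu were deleted. Only vertices in the same component are identified, so H/M is a system.

Given a solution of H/M, expand each merged vertex back into its arc uv. This either lengthens a directed path by one arc or adds a new path with one arc. The result is a path forest with exactly one arc from each class of H. ∎

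The next lemma is a routine padding argument.

**Lemma 4.** *If every regular (ℓ,d)-system has a solution, then so does every (ℓ,d)-system.*

*Proof.* Let H be an (ℓ,d)-system. Delete arcs so that every class has size exactly ℓ. Take d copies of H and d copies of H with all arcs reversed, each with its own classes. Denote the copies of a vertex v by v_i and v′_i respectively, for i ∈ ℤ/dℤ. For all v and i, add the arcs

$$v_i\to v'_{i+j}\quad(1\le j\le d-\deg_H^+v),\qquad v'_{i+j}\to v_i\quad(1\le j\le d-\deg_H^-v).$$

All in- and out-degrees now equal d. New arcs only join copies of the same vertex, so the arcs of each old class still lie in different components.

Finally, take ℓ disjoint copies of this digraph, each with its own old classes, and let the ℓ copies of each new arc form a class. This is a regular (ℓ,d)-system. Any solution of it restricts to a solution of a copy of H. ∎

## 3. Two probabilistic tools

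We use the Lovász Local Lemma in the following form [4, Chapter 5]. *Suppose that each of finitely many events has probability at most q and is mutually independent of all but at most D of the others. If eq(D+1) ≤ 1, then with positive probability none of them occurs.*

The first tool is the base case of the induction.

**Lemma 5.** *In a digraph with in- and out-degrees at most d, where d ≥ 1, let A₁, …, A_m be disjoint sets of at least 22d arcs each. Then there is a matching consisting of one arc from each A_i.*

*Proof.* We may assume that each set has size s = 22d. Choose one arc from each set, uniformly and independently. For each two arcs that lie in different sets and share a vertex, consider the event that both are chosen. It has probability s⁻². Each set is involved in at most 4ds events, so we may take D + 1 = 8ds. Since 8e < 22, the Local Lemma applies. ∎

**Lemma 6.** *Let X be a function of finitely many independent bits, each equal to 1 with probability p. Suppose that changing one bit changes X by at most c. Suppose also that X can always be determined by reading at most Q bits, where the choice of the next bit may depend on the values already read. Then, for 0 ≤ t ≤ 2cpQ,*

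$$\Pr\big(|X-\mathbb EX|>t\big)\le 2\exp\!\Big(-\frac{t^2}{4c^2pQ}\Big).$$

*Proof.* Follow the conditional expectation of X as the bits are read. Reading a new bit ξ changes it by a(ξ − p), where a is determined by the values read earlier. The unread bits are still independent, so |a| ≤ c.

Let |λ| ≤ 1/c. Since e^z ≤ 1 + z + z² for |z| ≤ 1, the conditional expectation of exp(λa(ξ − p)) is at most exp(λ²c²p). There are at most Q steps, so

$$\mathbb E\exp\big(\lambda(X-\mathbb EX)\big)\le\exp(\lambda^2c^2pQ).$$

Apply Markov's inequality with λ = ±t/(2c²pQ). ∎

## 4. One contraction step

Let γ = 4⁻⁵/22. All constants implicit in O(·) are absolute.

**Lemma 7.** *There is a constant ℓ₀ with the following property. Let H be a regular (ℓ,d)-system with ℓ ≥ ℓ₀ and ℓ/22 ≤ d ≤ ℓ. Then there are a rainbow matching M, a number θ ∈ [1/2, 1−γ], and integers ℓ′ ≥ 2 and d′ ≥ 1 such that H/M is an (ℓ′,d′)-system and*

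$$\ell'\le\theta^2\ell,\qquad \ell'-d'\ \ge\ \theta(\ell-d)-1000\sqrt{\ell\log\ell}.$$

*Proof.* The three *nodes* of an arc are its tail, its head and its class. Any two distinct nodes lie together on at most two arcs. The *centre* of a star is the node that defines it.

Two distinct arcs *clash* if they share a node. Each arc clashes with ℓ + 4d − 3 others, or one fewer if its reverse is present. In particular, it clashes with fewer than 5ℓ others.

Activate each arc independently with probability p = 1/ℓ. Let M be the set of active arcs that clash with no active arc. Then M has at most one arc at each node, so it is a rainbow matching. Put

$$\rho=p(1-p)^{\ell+4d},\qquad \theta=1-d\rho .$$

Since 1/4 ≤ (1−p)^ℓ ≤ 1/2, we have 4⁻⁵ ≤ ℓρ ≤ 1/2. Hence θ ∈ [1/2, 1−γ].

For each star S, define

> X_S = the number of arcs x ∈ S such that M misses the other two stars containing x and does not contain the reverse of x.

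If M misses S, then exactly X_S arcs of S remain in H/M. If M meets S, then none remain.

**Expectation.** For every arc y we have Pr(y ∈ M) = ρ(1 + O(p)). A star T contains at most one arc of M, so

$$\Pr(M\text{ meets }T)=|T|\rho+O(p).\tag{1}$$

If y and z share no node, then at most 3·3·2 = 18 arcs clash with both. In this case Pr(y, z ∈ M) = ρ²(1 + O(p)).

Fix x ∈ S, and let T and U be the other two stars containing x. Their centres are distinct. So at most two arcs of T have the centre of U as a node, and every other arc of T shares a node with at most six arcs of U. Thus at most 8ℓ pairs (y,z) ∈ T × U share a node. Among these pairs, only (x,x) can have both entries in M, and this has probability at most p. Since ρ ≤ p, we obtain

$$\Pr(M\text{ meets both }T\text{ and }U)=\sum_{y\in T,\ z\in U}\Pr(y,z\in M)=|T||U|\rho^2+O(p).\tag{2}$$

The reverse of x belongs to M with probability at most p. By (1), (2) and inclusion–exclusion, x is counted by X_S with probability (1 − |T|ρ)(1 − |U|ρ) + O(p). Summing over x ∈ S gives

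$$\mathbb EX_S=\begin{cases}\theta^2\ell+O(1)&\text{if }S\text{ is a class},\\[2pt] \theta(1-\ell\rho)d+O(1)&\text{if }S\text{ is an in-star or out-star}.\end{cases}\tag{3}$$

**Concentration.** We check the two hypotheses of Lemma 6.

Activating one more arc either adds that arc to M, or removes at most three arcs from M, one at each of its nodes. Adding an arc z to M, or removing it, affects whether x ∈ S is counted only in two cases: x is the reverse of z, or x lies in a star other than S that contains z. There are at most four such arcs x. So we may take c = 12.

To find the arc of M at a given node, if there is one, first read the bits of all arcs at that node. Unless exactly one is active, M has no arc there. If exactly one is active, read the remaining arcs that clash with it. In either case at most 5ℓ bits are read. Doing this for the at most 3ℓ nodes of arcs in S determines X_S. So we may take Q = 15ℓ².

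Let t = 250√(ℓ log ℓ). Lemma 6 gives

$$\Pr\big(|X_S-\mathbb EX_S|>t\big)\le 2\exp\!\Big(-\frac{t^2}{8640\,\ell}\Big)\le 2\ell^{-7}.$$

Consider the graph on the arcs of H in which clashing arcs are adjacent. It has maximum degree below 5ℓ, and X_S depends only on arcs within distance 2 of S in it. Only O(ℓ⁵) stars contain an arc within distance 4 of S. For large ℓ, the Local Lemma therefore gives an outcome in which |X_S − 𝔼X_S| ≤ t for every star S.

**The new parameters.** Fix such an outcome. For large ℓ, the O(1) terms in (3) are at most t in absolute value. By Lemma 3, H/M is an (ℓ′,d′)-system with

$$\ell'=\lceil\theta^2\ell-2t\rceil,\qquad d'=\lfloor\theta(1-\ell\rho)d+2t\rfloor .$$

For large ℓ we have 2 ≤ ℓ′ ≤ θ²ℓ and d′ ≥ 1. Finally,

$$\ell'-d'\ \ge\ \theta\big[(1-d\rho)\ell-(1-\ell\rho)d\big]-4t\ =\ \theta(\ell-d)-4t .\qquad∎$$

## 5. Proof of Theorem 2

Take C = max{1000/γ, 2√ℓ₀} and use induction on ℓ. The hypothesis ℓ − d ≥ C g(ℓ) implies that d ≤ ℓ and that ℓ ≥ C² log³2 ≥ ℓ₀.

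If ℓ ≥ 22d, then Lemma 5 gives a solution, since a matching is a path forest.

Otherwise, by Lemma 4, it suffices to solve a regular (ℓ,d)-system H. Apply Lemma 7. We have ℓ′ ≤ θ²ℓ < ℓ and log ℓ′ ≤ log ℓ − 2γ. Using θ ≥ 1/2, we get

$$g(\ell')\ \le\ \theta\sqrt{\ell\log\ell}\,(\log\ell-2\gamma)\ \le\ \theta g(\ell)-\gamma\sqrt{\ell\log\ell}.$$

Therefore

$$Cg(\ell')\ \le\ \theta(\ell-d)-1000\sqrt{\ell\log\ell}\ \le\ \ell'-d'.$$

By induction H/M has a solution, and by Lemma 3 so does H. ∎

This completes the proof of Theorem 1, and hence of the Lang–Postle theorem.

## 6. A supplement: equal lists

Without lists, the nibble can be avoided altogether, and the logarithm disappears.

**Theorem 8.** *Every digraph with in- and out-degrees at most d decomposes into d + O(√d) path forests. Hence every graph of maximum degree Δ decomposes into Δ/2 + O(√Δ) linear forests.*

The process below is in the spirit of auction algorithms for bipartite matching and of the rotations in [5]. Breaking long cycles with one matching is Alon's idea [2].

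*Proof.* Let d ≥ 2500 and k = ⌊√d⌋. By the construction in Lemma 4, we may assume that all in- and out-degrees equal d. A *configuration* is a colouring of some of the arcs with colours 1, …, k such that:

- each vertex has at most one in-arc and at most one out-arc of each colour;
- every monochromatic directed cycle has more than 22k arcs.

**Claim.** *Any configuration can be changed into one in which every vertex has at least k − 24 coloured out-arcs, without decreasing the number of coloured in-arcs at any vertex.*

Say that colour i is *missing* at u if no out-arc of u has colour i. Call a pair (v,i) *available* to u if i is missing at u, the arc uv is present and uncoloured, and there is no directed path of colour i from v to u with at most 22k arcs. Each missing colour gives at least d − 23k > 0 available pairs.

While some vertex u has fewer than k − 24 coloured out-arcs, let it *move* as follows. It chooses an available pair (v,i) that has been chosen least often so far, counting choices by all vertices. It uncolours the in-arc of v of colour i, if there is one, and gives uv colour i. The result is a configuration, and no vertex has fewer coloured in-arcs than before. It remains to show that the process stops.

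Suppose that it does not. Define three sets:

- W is the nonempty set of vertices that move infinitely often;
- X is the set of pairs (u,i) such that u moves infinitely often while i is missing at u;
- Y is the set of pairs that are chosen infinitely often.

Clearly |X| ≤ k|W|. Eventually only pairs in Y are chosen, and each of them has been chosen more often than any pair outside Y. From then on, every pair available to a moving vertex lies in Y. So for each (u,i) ∈ X, at least d − 23k out-neighbours v of u have (v,i) ∈ Y. Double counting gives

$$(d-23k)|X|\le d|Y|.\tag{4}$$

Now fix a sufficiently late moment. For each (v,i) ∈ Y, the vertex v has an in-arc uv of colour i. This arc was coloured in a late move, so (u,i) ∈ X. This gives |Y| distinct pairs (u,i) ∈ X for which i is not missing at u.

Each u ∈ W has already moved, so it has at most k − 24 coloured out-arcs and at least 24 missing colours. These colours are still missing at its next move, so they give 24 further pairs in X. Thus |X| − |Y| ≥ 24|W|. Together with (4), this yields

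$$24d|W|\le d(|X|-|Y|)\le 23k|X|\le 23k^2|W|\le 23d|W|.$$

This contradiction proves the claim.

Apply the claim to the empty configuration, and then apply it again with all directions reversed. Every vertex now has at least k − 24 coloured in-arcs and at least k − 24 coloured out-arcs.

The coloured arcs form a digraph with in- and out-degrees at most k. Its monochromatic cycles are arc-disjoint and have more than 22k arcs each. By Lemma 5, one matching meets all of them. So the coloured arcs decompose into k + 1 path forests.

The uncoloured arcs have in- and out-degrees at most d′ = d − k + 24. Thus we have lowered the degree bound from d to d′ using (d − d′) + 25 path forests. Since d′ ≤ d − √d/2, we have √d′ ≤ √d − 1/4. After at most 4√d such rounds the degree bound is below 2500, and the remaining arcs split greedily into O(1) matchings. The total is at most d + 100√d + O(1).

For a graph, first orient the edges with in- and out-degrees at most ⌈Δ/2⌉, as in Section 2. ∎
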